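\documentclass[12pt]{amsart}
\usepackage{fullpage, amsthm, amsmath, amsfonts, amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Regularity in the Two-Phase Problem for Harmonic Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Engelstein's sharp regularity theorem for the two-phase free boundary problem for harmonic measure. Non-degeneracy and the optimal H\"older exponent come from the maximum principle, a dyadic sum and Sturm's comparison theorem. Higher derivatives come from a div-curl identity. No monotonicity formula or improvement of flatness is needed, and the flatness constant can be taken to be $1/\sqrt n$.
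\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Omega^+=\Omega\subset\R^n$ be a 2-sided non-tangentially accessible (NTA) domain with exterior $\Omega^-$. Suppose that the harmonic measures $\omega^\pm$ of $\Omega^\pm$ are mutually absolutely continuous, and put $h:=d\omega^-/d\omega^+$. The two-phase problem asks how much smoothness of $\partial\Omega$ is forced by the smoothness of $\log h$.

Kenig and Toro \cite{KT06} introduced this problem for $\log h\in\mathrm{VMO}(d\omega^+)$ and showed that the blowups of $\partial\Omega$ are zero sets of harmonic polynomials. Badger \cite{B11,B13} refined that description. For H\"older and smoother data the question was answered by Engelstein \cite{E16}. Our purpose is to give a simpler proof of his result, which we state with an explicit flatness constant.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a 2-sided NTA domain. If $n\ge3$, assume also that $\Omega$ is $\delta$-Reifenberg flat for some $\delta<1/\sqrt n$.
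\begin{itemize}
\item If $\log h\in C^{k,\alpha}(\partial\Omega)$, with $k\ge0$ an integer and $0<\alpha<1$, then near each of its points $\partial\Omega$ is the graph of a $C^{k+1,\alpha}$ function.
\item If $\log h$ is $C^\infty$, respectively real analytic, then so is that function.
\end{itemize}
\end{thm}

Some geometric hypothesis is necessary for $n\ge3$. The cone $\{x_1^2+x_2^2>x_3^2+x_4^2\}$ and Lewy's cones in $\R^3$ \cite{Lewy} have $h\equiv1$ and are singular at the origin. As in \cite{E16}, flatness can be traded for a graph condition.

\begin{thm}\label{mainlip}
The conclusions of Theorem \ref{main} hold, with no flatness assumption, if $\Omega$ is a Lipschitz domain.
\end{thm}

The obstacle in these theorems is that $h$ prescribes only the ratio of the normal derivatives of the Green's functions $u^\pm$. Nothing says that either derivative is nonzero. The proof in \cite{E16} starts from the blowup theory of Kenig--Toro and Badger, and obtains Lipschitz bounds from the Alt--Caffarelli--Friedman formula. It then proves non-degeneracy and $C^1$ regularity through almost monotonicity of the Almgren and Monneau functionals. An improvement of flatness modelled on \cite{DFS} gives $C^{1,s}$ for some $s>0$. Finally, a hodograph transform and a Schauder estimate for systems in weak form give $C^{1,\alpha}$ and beyond. Later, Badger, Engelstein and Toro \cite{BET} treated singular points by a Weiss formula and an epiperimetric inequality.

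Our argument runs as follows. Like \cite{E16}, we study $v=h(Q)u^+-u^-$ near a point $Q\in\partial\Omega$. The key observation is that the measure $\Delta v$ is controlled by the Laplacian of the positive part of $v$:
\[
|\Delta v|\le Cr^\alpha\,\Delta v^+\quad\text{in }B(Q,r).
\]
By the maximum principle, $v$ is then within $Cr^\alpha\sup|v|$ of a harmonic function on $B(Q,r)$. This error is relative to the size of $v$, so the estimate is just as good at a degenerate point as anywhere else. Summing it over dyadic scales shows that $v$ is asymptotic to a nonzero homogeneous harmonic polynomial (Section \ref{sec:blowups}). Each of the geometric hypotheses forces this polynomial to be linear (Section \ref{sec:nondeg}), and $C^{1,\alpha}$ regularity follows at once (Section \ref{sec:holder}). In Section \ref{sec:higher} we note that the divergence and curl of $h\nabla u^+-\nabla u^-$ involve only first derivatives of $h$ and $u^+$. This gains one derivative at a time, for every $k\geq 1$.

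The closest earlier work in method is that of Kim, Lee and Shahgholian \cite{KLS} on equations $\dv(A(x,u)\nabla u)=0$ whose coefficient jumps across $\{u=0\}$. They freeze the jump at a point, expand in harmonic polynomials, and prove $C^{1,\alpha}$ regularity of the nodal set near non-degenerate points. Sections \ref{sec:blowups} and \ref{sec:holder} follow the same scheme. Their error term is in divergence form and is handled by gradient estimates, whereas ours is a measure on an unknown set and is handled by the inequality above. Such expansions go back to Bers \cite{Bers} and Caffarelli--Friedman \cite{CF}, and the dyadic summation is Campanato's. That flatness excludes polynomials of higher degree is known from \cite{KT06,B13}; we give a direct proof. The last step, from $C^\infty$ to analytic, is not new: it is the hodograph argument of Kinderlehrer, Nirenberg and Spruck \cite{KNS}, which is also used in \cite{E16}.

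We use no result from \cite{E16}, \cite{KT06}, \cite{B11}, \cite{B13} or \cite{KLS}. The case $k=0$ needs only elementary facts about harmonic functions. For $k\ge1$ we quote two classical linear estimates, and for the analytic case a theorem of Morrey. All three are stated in Section \ref{sec:higher}.

\section{Notation and Definitions}\label{sec:notation}

We write $\Omega^+=\Omega$, $\Omega^-=\R^n\setminus\overline\Omega$ and $\Gamma=\partial\Omega^+=\partial\Omega^-$. Also $B_r=B(0,r)$, $x=(x',x_n)$, and $w^+=\max(w,0)$ for a function $w$.

Let $u^\pm$ be the Green's function of $\Omega^\pm$, extended by zero, and let $\omega^\pm$ be the harmonic measure with the same pole. The poles may be at infinity (see \cite{KT99}) or finite. After a dilation, we may assume that finite poles are at distance more than $2$ from $\Gamma$. Away from the poles, $u^\pm$ is continuous, is positive and harmonic in $\Omega^\pm$, and satisfies
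\begin{equation}\label{basic}
\Delta u^+=\omega^+,\qquad \Delta u^-=\omega^-=h\,\omega^+
\end{equation}
in the sense of distributions.

We say that $\log h$ is $C^{k,\alpha}$, $C^\infty$ or analytic on $\Gamma$ if it is locally the restriction of such a function on $\R^n$. The extension of $h$ is again called $h$. Throughout, $\log h$ is at least $C^{0,\alpha}$, where $0<\alpha<1$.

\begin{defin}[Jerison and Kenig \cite{JK}]\label{nta}
A domain $\Omega$ is \textbf{NTA} if there are $M>1$ and $R_0>0$ such that the following hold for every $Q\in\partial\Omega$.
\begin{enumerate}
\item For $0<r<R_0$ there is $A_r(Q)\in\Omega\cap B(Q,r)$ with $\dist(A_r(Q),\partial\Omega)>r/M$.
\item The same is true of $\R^n\setminus\overline\Omega$.
\item Let $x_1,x_2\in\Omega\cap B(Q,R_0/4)$ satisfy $\dist(x_i,\partial\Omega)>\varepsilon$ and $|x_1-x_2|\le2^j\varepsilon$, with $j\ge1$. Then $x_1$ and $x_2$ are joined by a chain of at most $Mj$ successively overlapping balls in $\Omega$. The radius of each ball is comparable, within a factor $M$, to its distance from $\partial\Omega$.
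\end{enumerate}
It is \textbf{2-sided NTA} if both $\Omega^+$ and $\Omega^-$ are NTA.
\end{defin}

A Lipschitz domain satisfies these conditions at small scales near each boundary point, which is all we shall use.

\begin{defin}\label{flat}
The domain $\Omega$ is \textbf{$\delta$-Reifenberg flat} if, for each $Q\in\Gamma$ and all small $r>0$,
\[
\inf_\Pi\ \frac1r\,D\big[\Gamma\cap B(Q,r),\ \Pi\cap B(Q,r)\big]\le\delta.
\]
Here $D$ is the Hausdorff distance and $\Pi$ ranges over the hyperplanes through $Q$.
\end{defin}

The NTA condition enters only through the next lemma.

\begin{lem}\label{chain}
Let $Q\in\Gamma$.
\begin{enumerate}
\item[(a)] For each $L\ge1$ there is $C$ with the following property for all small $r$. If $x_1,x_2\in\Omega^+\cap B(Q,Lr)$ are at distance at least $r/L$ from $\Gamma$, then they lie in a connected subset of $B(Q,Cr)$ on which $u^+\ge u^+(x_1)/C$.
\item[(b)] There are $c,N>0$ such that $\sup_{B(Q,r)}u^+\ge cr^N$ for all small $r$.
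\end{enumerate}
\end{lem}

\begin{proof}
In (a), the number of balls in the chain from $x_1$ to $x_2$ is bounded in terms of $L$ and $M$. Inductively along the chain, each ball lies in $B(Q,Cr)$. Take their union and apply Harnack's inequality in each ball. For (b), part (a) with $L=2M$ gives $u^+(A_{r/2}(Q))\ge u^+(A_r(Q))/C$. Now iterate.
\end{proof}

\section{Blowups at every boundary point}\label{sec:blowups}

For $Q\in\Gamma$ define
\[
v_Q(x):=h(Q)\,u^+(Q+x)-u^-(Q+x).
\]
This function is positive, zero or negative according as $Q+x$ lies in $\Omega^+$, $\Gamma$ or $\Omega^-$. In particular $v_Q(0)=0$. Fix a compact set $K\subset\Gamma$, and choose $\Lambda$ so that
\[
|h(P)-h(Q)|\le\Lambda\,h(Q)\,|P-Q|^\alpha\qquad\text{for }Q\in K,\ P\in\Gamma\cap B(Q,1).
\]

\begin{lem}\label{replacement}
Let $Q\in K$ and $0<r\le1$. Let $H_r$ be the harmonic function in $B_r$ that equals $v_Q$ on $\partial B_r$. Then
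\[
\sup_{B_r}|v_Q-H_r|\le\Lambda r^\alpha\sup_{B_r}|v_Q|.
\]
\end{lem}

\begin{proof}
Translate so that $Q=0$, and put $\varepsilon=\Lambda r^\alpha$. Since $v_Q^+=h(Q)u^+$, \eqref{basic} gives
\[
\Delta\big(\pm(v_Q-H_r)+\varepsilon v_Q^+\big)=\big(\pm(h(Q)-h)+\varepsilon h(Q)\big)\,\omega^+\ge0\quad\text{in }B_r.
\]
So the two continuous functions $\pm(v_Q-H_r)+\varepsilon v_Q^+$ are subharmonic. On $\partial B_r$ they equal $\varepsilon v_Q^+$. By the maximum principle they are at most $\varepsilon\sup_{B_r}|v_Q|$ in $B_r$. As $v_Q^+\ge0$, the lemma follows.
\end{proof}

Lemma \ref{replacement} turns a growth bound for $v_Q$ into an expansion of slightly higher order.

\begin{lem}\label{gain}
Let $Q\in K$ and $0\le\beta<\gamma\le\beta+\alpha$, where $\gamma$ is not an integer. Suppose $|v_Q(x)|\le A|x|^\beta$ in $B_1$. Then there is a harmonic polynomial $p$, with coefficients bounded by $CA$, such that
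\begin{equation}\label{gaineq}
|v_Q(x)-p(x)|\le CA|x|^\gamma\quad\text{in }B_1.
\end{equation}
Here $C=C(n,\gamma,\Lambda)$. Either $p=0$, or $p$ is homogeneous of some degree $d\ge1$ with $\beta\le d<\gamma$.
\end{lem}

\begin{proof}
Let $r_j=2^{-j}$. Put $g_0=H_1$ and $g_j=H_{r_j}-H_{r_{j-1}}$ for $j\ge1$. Lemma \ref{replacement} gives $|v_Q-H_r|\le\Lambda Ar^\gamma$ in $B_r$. So $g_j$ is harmonic in $B_{r_j}$ and bounded there by $CAr_j^\gamma$.

Let $m=\lfloor\gamma\rfloor$, and let $T_j$ be the Taylor polynomial of $g_j$ of degree $m$ at $0$. It is harmonic. The interior derivative estimates give $|D^ig_j(0)|\le CAr_j^{\gamma-i}$ for $i\le m$, and
\begin{align*}
|g_j(x)-T_j(x)|&\le CA\,r_j^{\gamma-m-1}|x|^{m+1}&&\text{if }|x|<r_j,\\
|T_j(x)|&\le CA\,r_j^{\gamma-m}|x|^m&&\text{if }|x|\ge r_j.
\end{align*}
Since $\gamma>m$, the series $p=\sum_jT_j$ converges to a harmonic polynomial of degree at most $m$, with coefficients bounded by $CA$. For $r_{J+1}\le|x|<r_J$ write
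\[
v_Q-p=(v_Q-H_{r_J})+\sum_{j\le J}(g_j-T_j)-\sum_{j>J}T_j.
\]
Because $m<\gamma<m+1$, both sums are dominated by geometric series, and each of the three terms is at most $CA|x|^\gamma$. This proves \eqref{gaineq}.

Finally, $p(0)=v_Q(0)=0$ and $p=O(|x|^\beta)$. So every monomial of $p$ has a positive degree lying in $[\beta,\gamma)$. This interval contains at most one integer.
\end{proof}

\begin{prop}\label{expansion}
Let $Q\in\Gamma$.
\begin{enumerate}
\item[(a)] There are an integer $d\ge1$ and a nonzero homogeneous harmonic polynomial $p$ of degree $d$ such that $r^{-d}v_Q(rx)\to p(x)$ locally uniformly as $r\downarrow0$.
\item[(b)] There is a vector $a(Q)\in\R^n$ such that
\begin{equation}\label{linear}
|v_Q(x)-a(Q)\cdot x|\le C|x|^{1+\alpha}\quad\text{in }B_1.
\end{equation}
Both $C$ and $|a(Q)|$ are bounded uniformly for $Q$ in compact sets.
\end{enumerate}
In particular, $a(Q)\ne0$ if and only if $d=1$.
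\end{prop}

\begin{proof}
Fix an irrational $\tau\in(0,\alpha]$ and a compact set $K\ni Q$. The functions $v_Q$, $Q\in K$, are uniformly bounded on $B_1$. Apply Lemma \ref{gain} with $(\beta,\gamma)=(j\tau,(j+1)\tau)$ for $j=0,1,2,\dots$ in turn. As long as $p=0$, the conclusion of one step is the hypothesis of the next. By Lemma \ref{chain}(b) this cannot go on forever. At the first step with $p\ne0$, \eqref{gaineq} gives (a).

While $\gamma<1$ we necessarily have $p=0$. At the first step with $\gamma>1$, the polynomial $p$ is linear or zero, so \eqref{gaineq} gives $|v_Q(x)|\le C|x|$. The number of steps up to this one does not depend on $Q$, so $C$ is uniform on $K$. One more application of Lemma \ref{gain}, with $\beta=1$ and $\gamma=1+\alpha$, gives (b).
\end{proof}

\section{Non-degeneracy of $a(Q)$}\label{sec:nondeg}

We now show that $d=1$. In the flat and Lipschitz cases we use Sturm's comparison theorem on the sphere, with its classical proof by Picone's identity.

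\begin{lem}\label{sturm}
Let $p,q$ be nonzero homogeneous harmonic polynomials with $\deg p\ge\deg q\ge1$. Let $D$ be a connected component of $\{q>0\}\cap\Sph$. If $p$ has no zero in $D$, then $p$ is a constant multiple of $q$.
\end{lem}

\begin{proof}
All derivatives and integrals are taken on $\Sph$. There $-\Delta p=\lambda p$ and $-\Delta q=\mu q$, where $\lambda\ge\mu>0$, with equality only if the degrees agree. For $\varepsilon>0$ the function $\zeta=(q-\varepsilon)^+\chi_D$ is Lipschitz and has compact support in $D$. Test the equation for $p$ with $\zeta^2/p$, and the equation for $q$ with $\zeta$. This gives
\[
\int_Dp^2\Big|\nabla\frac\zeta p\Big|^2
=\int_D\Big(|\nabla\zeta|^2-\nabla p\cdot\nabla\frac{\zeta^2}p\Big)
=\int_D(\mu q\zeta-\lambda\zeta^2)\le\mu\varepsilon\int_Dq.
\]
Letting $\varepsilon\downarrow0$, Fatou's lemma shows that $q/p$ is constant in $D$. Hence $\lambda=\mu$ and the degrees agree. So $p$ and $q$ are proportional on an open cone, and therefore everywhere.
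\end{proof}

\begin{prop}\label{nondeg}
Under the hypotheses of Theorem \ref{main} or Theorem \ref{mainlip}, $a(Q)\ne0$ for every $Q\in\Gamma$.
\end{prop}

\begin{proof}
Take $Q=0$, let $d$ and $p$ be as in Proposition \ref{expansion}(a), and put $w_r(x)=r^{-d}v_Q(rx)$. Thus $w_r\to p$ locally uniformly. Suppose, for a contradiction, that $d\ge2$.

\medskip
\noindent\textbf{Case 1: $n=2$.} Let $x_1,x_2\in\{p>0\}$. For small $r$, the function $w_r$ is positive on fixed balls about $x_1$ and $x_2$. So Lemma \ref{chain}(a) applies to $rx_1$ and $rx_2$, with $L$ independent of $r$. It gives a connected set $E_r\subset B_C$, containing $x_1$ and $x_2$, on which
\[
w_r\ge w_r(x_1)/C\ge p(x_1)/(2C).
\]
For small $r$, uniform convergence on $B_C$ shows that $p>0$ on $E_r$. Hence $\{p>0\}$ is connected. But $p=\operatorname{Re}(cz^d)$, so this set consists of $d\ge2$ disjoint open sectors.

\medskip
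\noindent\textbf{Case 2: $\Omega$ is $\delta$-Reifenberg flat with $\delta<1/\sqrt n$.} Fix $\delta<\sigma<1/\sqrt n$. For each small $r$ there is a unit vector $e_r$ such that $w_r$ has no zero in the convex set $\{x\in B_1:x\cdot e_r>\sigma\}$. So $w_r$ has one sign there. Along a subsequence this sign is fixed and $e_r\to e$. Then $p$ does not change sign in $\{x\in B_1:x\cdot e>\sigma\}$. By homogeneity and the strong maximum principle, $p$ has no zero in the cone $\mathcal C=\{x\cdot e>\sigma|x|\}$.

The polynomial $q(x)=n(x\cdot e)^2-|x|^2$ is harmonic. The cap $D=\{x\in\Sph:x\cdot e>1/\sqrt n\}$ is a component of $\{q>0\}\cap\Sph$, and $\overline D\subset\mathcal C$. By Lemma \ref{sturm}, $p$ is a multiple of $q$. So $p$ vanishes on the rim of $D$, which lies in $\mathcal C$. This is a contradiction.

\medskip
\noindent\textbf{Case 3: $\Omega$ is Lipschitz.} Near $0$ write $\Omega^+=\{x_n>f(x')\}$, and let $e=(e',s)$ satisfy $s>\operatorname{Lip}(f)|e'|$. Near $0$, moving in the direction $e$ keeps a point in $\Omega^+$. Passing to the limit in $w_r$, we obtain
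\begin{equation}\label{mono}
p(x)>0\quad\Longrightarrow\quad p(x+te)\ge0\ \text{ for all }t>0.
\end{equation}
Such vectors $e$ span $\R^n$, so we can choose one with $q:=-\partial_ep\not\equiv0$. Then $q$ is a homogeneous harmonic polynomial of degree $d-1\ge1$. It has mean zero on $\Sph$, so it is positive somewhere on $\Sph$.

If $p(x)=0$ and $q(x)>0$, then $p(x-te)>0>p(x+te)$ for small $t>0$, contrary to \eqref{mono}. So $p$ has no zero in $\{q>0\}$. By Lemma \ref{sturm}, $p$ is a multiple of $q$, which is impossible since their degrees differ.
\end{proof}

\section{Optimal H\"older regularity: $\partial\Omega$ is $C^{1,\alpha}$}\label{sec:holder}

\begin{prop}\label{c1alpha}
The map $a:\Gamma\to\R^n$ is locally $\alpha$-H\"older continuous. Suppose $0\in\Gamma$ and $a(0)$ is a positive multiple of $e_n$. Then near $0$ we have $\Omega^+=\{x_n>f(x')\}$, where $f\in C^{1,\alpha}$ and
\begin{equation}\label{slope}
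\partial_if(x')=-\frac{a_i}{a_n}\big(x',f(x')\big),\qquad i=1,\dots,n-1.
\end{equation}
\end{prop}

\begin{proof}
Let $P,Q$ lie in a compact subset of $\Gamma$, with $r=|P-Q|<1/2$. For $y\in B(Q,r)$ we have $u^+(y)\le Cr$ by \eqref{linear}, and so
\[
|v_P(y-P)-v_Q(y-Q)|=|h(P)-h(Q)|\,u^+(y)\le Cr^{1+\alpha}.
\]
By \eqref{linear} again, the affine function $a(P)\cdot(y-P)-a(Q)\cdot(y-Q)$ is bounded by $Cr^{1+\alpha}$ on $B(Q,r)$. Its gradient therefore satisfies $|a(P)-a(Q)|\le Cr^\alpha$.

Since $v_Q(P-Q)=0$, \eqref{linear} also gives
\begin{equation}\label{tangent}
|a(Q)\cdot(P-Q)|\le C|P-Q|^{1+\alpha}.
\end{equation}
Let $Z=\{|x'|<\rho,\ |x_n|<\rho\}$ with $\rho$ small. By \eqref{tangent} and the continuity of $a$, any $P,Q\in\Gamma\cap Z$ satisfy $|P_n-Q_n|\le\frac12|P-Q|$. By \eqref{linear} at the origin, $v_0$ is positive on the top of $Z$ and negative on the bottom. So each vertical segment of $Z$ meets $\Gamma$ exactly once, and $\Gamma\cap Z$ is the graph of a Lipschitz function $f$, with $\Omega^+$ above it. Now \eqref{tangent} says that $f$ is differentiable at every point, with derivatives \eqref{slope}. These are $\alpha$-H\"older continuous because $a$ is.
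\end{proof}

\section{Higher regularity}\label{sec:higher}

In this section $0\in\Gamma$, and the coordinates and the function $f$ are those of Proposition \ref{c1alpha}.

\subsection{Gaining one derivative}

We use two classical linear results. The first is the boundary Schauder theorem; see \cite[Corollary 8.36, Lemma 6.18 and Theorem 6.19]{GT}.

\begin{thm}\label{schauder}
Let $m\ge1$, and let $D$ be a domain whose boundary is $C^{m,\alpha}$ near $0\in\partial D$. Suppose that, near $0$, the function $w$ is harmonic in $D$, continuous on $\overline D$, and zero on $\partial D$. Then $w$ is $C^{m,\alpha}$ on $\overline D$ near $0$.
\end{thm}

The second concerns the Newtonian potential; see Miranda \cite[Theorem 3.I]{Mi}, or \cite{L} for a modern proof. Let $\Phi$ be the fundamental solution, so that $\Delta\Phi=\delta_0$.

\begin{thm}\label{miranda}
Let $m\ge1$, let $D$ be a bounded domain of class $C^{m,\alpha}$, and let $F\in C^{m-1,\alpha}(\overline D)$. Then the restriction of $\Phi*(F\chi_D)$ to $\overline D$ belongs to $C^{m+1,\alpha}(\overline D)$.
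\end{thm}

By Theorem \ref{schauder} and Proposition \ref{c1alpha}, $u^\pm$ is $C^{1,\alpha}$ on $\overline{\Omega^\pm}$ near $0$. Comparing with \eqref{linear}, the one-sided gradients satisfy
\begin{equation}\label{fbc}
h\nabla u^+=a=-\nabla u^-\quad\text{on }\Gamma\text{ near }0.
\end{equation}

\begin{prop}\label{bootstrap}
Let $m\ge1$. If $f$ and $h$ are $C^{m,\alpha}$ near $0$, then $f$ is $C^{m+1,\alpha}$ near $0$.
\end{prop}

\begin{proof}
Work in a small ball $B$ about $0$. By Theorem \ref{schauder}, $u^\pm$ is $C^{m,\alpha}$ on $\overline{\Omega^\pm}\cap B$. In particular $u^\pm$ is Lipschitz in $B$, and we may consider the bounded vector field
\[
V:=h\nabla u^+-\nabla u^-.
\]
In the sense of distributions in $B$,
\begin{equation}\label{divcurl}
\begin{aligned}
\dv V&=\nabla h\cdot\nabla u^++h\,\omega^+-\omega^-=\nabla h\cdot\nabla u^+,\\
\partial_iV_j-\partial_jV_i&=\partial_ih\,\partial_ju^+-\partial_jh\,\partial_iu^+.
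\end{aligned}
\end{equation}
The product rule is legitimate here. Indeed, the weak forms of $\dv\nabla u^+=\omega^+$ and $\operatorname{curl}\nabla u^+=0$ extend by approximation to test functions in $C^1_c(B)$, and $h\zeta\in C^1_c(B)$ whenever $\zeta\in C_c^\infty(B)$.

Since $\Delta V_j=\partial_j\dv V+\sum_i\partial_i(\partial_iV_j-\partial_jV_i)$, \eqref{divcurl} gives
\[
\Delta V_j=\sum_i\partial_iF_{ij},\qquad
F_{ij}:=\delta_{ij}\nabla h\cdot\nabla u^++\partial_ih\,\partial_ju^+-\partial_jh\,\partial_iu^+.
\]
Each $F_{ij}$ vanishes in $\Omega^-$ and is $C^{m-1,\alpha}$ on $\overline{\Omega^+}\cap B$.

Choose a $C^{m,\alpha}$ domain $D\subset\Omega^+$, with $\overline D\subset B$, that coincides with $\Omega^+$ near $0$. For instance, take a small smooth domain in $\{x_n>0\}$ that coincides with this half-space near $0$, and map it by $(x',x_n)\mapsto(x',x_n+f(x'))$. By Weyl's lemma,
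\[
V_j-\sum_i\partial_i\big(\Phi*(F_{ij}\chi_D)\big)
\]
is harmonic in a full neighborhood of $0$. By Theorem \ref{miranda}, the sum belongs to $C^{m,\alpha}(\overline D)$. In $D$ we have $V=h\nabla u^+$, so $h\nabla u^+$ is $C^{m,\alpha}$ on $\overline D$ near $0$. By \eqref{fbc}, the map $x'\mapsto a(x',f(x'))$ is then $C^{m,\alpha}$, and by \eqref{slope} so is $\nabla f$.
\end{proof}

\subsection{Analyticity}

We need the following special case of Morrey's theorem on analyticity at the boundary; see \cite[Sections 6.7--6.8]{Mo} or \cite[Chapter VI, Theorem 3.3]{KS}.

\begin{thm}\label{morrey}
Let $\psi,\phi$ be $C^\infty$ near $0$ in $\{y_n\ge0\}$. Suppose they satisfy two second order equations, and two boundary conditions on $\{y_n=0\}$ of orders zero and one. Assume that all four relations are real analytic in $y$, in the unknowns and in their derivatives. Linearize the relations at $(\psi,\phi)$, freeze the coefficients at $y=0$, and keep the terms of highest order in each. Suppose that
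\begin{itemize}
\item the resulting equations are $\Delta\dot\psi=\Delta\dot\phi=0$;
\item the resulting boundary conditions are coercive, that is, they are satisfied by no nonzero pair $(\dot\psi,\dot\phi)=(c_1,c_2)\,e^{i\xi\cdot y'-|\xi|y_n}$ with $\xi\in\R^{n-1}\setminus\{0\}$.
\end{itemize}
Then $\psi$ and $\phi$ are real analytic up to $\{y_n=0\}$ near $0$.
\end{thm}

\begin{prop}\label{analytic}
If $f$ is $C^\infty$ and $h$ is analytic near $0$, then $f$ is analytic near $0$.
\end{prop}

\begin{proof}
By Theorem \ref{schauder}, $u^\pm$ is $C^\infty$ up to $\Gamma$ near $0$. Multiply $u^+$ and $u^-$ by positive constants so that $\nabla u^\pm(0)=\pm e_n$. This multiplies $h$ by a constant, and now $h(0)=1$ by \eqref{fbc}. By the inverse function theorem, the relations
\[
u^+(y',\psi(y))=y_n,\qquad u^-(y',-\phi(y))=y_n
\]
define smooth functions $\psi,\phi$ near $0$ in $\{y_n\ge0\}$. They satisfy $\nabla\psi(0)=\nabla\phi(0)=e_n$ and $\psi(y',0)=f(y')=-\phi(y',0)$. With subscripts denoting derivatives, $\Delta u^+=0$ becomes
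\[
\psi_{nn}+\sum_{i<n}\big(\psi_n^2\psi_{ii}-2\psi_i\psi_n\psi_{in}+\psi_i^2\psi_{nn}\big)=0,
\]
and $\phi$ solves the same equation. We have $\partial_nu^+=1/\psi_n$ and $\partial_nu^-=-1/\phi_n$, so \eqref{fbc} gives the boundary conditions
\[
\psi+\phi=0,\qquad \psi_n-h(y',\psi)\,\phi_n=0\qquad\text{on }\{y_n=0\}.
\]
At the origin, the principal part of the linearized problem is $\Delta\dot\psi=\Delta\dot\phi=0$, with $\dot\psi+\dot\phi=0$ and $\dot\psi_n-\dot\phi_n=0$ on the boundary. For the pairs in Theorem \ref{morrey} these conditions read $c_1+c_2=0$ and $c_1-c_2=0$, so they are coercive. Hence $f=\psi(\cdot,0)$ is analytic.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainlip}]
By Proposition \ref{nondeg}, $a$ vanishes nowhere on $\Gamma$. So, after a rigid motion, Proposition \ref{c1alpha} applies at every boundary point and shows that $\Gamma$ is locally a $C^{1,\alpha}$ graph. If $\log h\in C^{k,\alpha}$, apply Proposition \ref{bootstrap} at every point for $m=1,\dots,k$. This shows that the graph is $C^{k+1,\alpha}$. If $\log h\in C^\infty$, this holds for every $k$. If $\log h$ is analytic, Proposition \ref{analytic} completes the proof.
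\end{proof}

\begin{rem}
The geometric hypotheses were used only in Proposition \ref{nondeg}. For any 2-sided NTA domain with $\log h\in C^{k,\alpha}$, the argument shows that $\{a\ne0\}$ is a relatively open subset of $\Gamma$ and a $C^{k+1,\alpha}$ hypersurface. Proposition \ref{expansion}(a) also recovers the uniqueness of the blowup at each singular point, which was first proved in \cite{BET}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B11} M. Badger, \emph{Harmonic polynomials and tangent measures of harmonic measure}, Rev. Mat. Iberoam. \textbf{27} (2011), 841--870.

\bibitem{B13} M. Badger, \emph{Flat points in zero sets of harmonic polynomials and harmonic measure from two sides}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 111--137.

\bibitem{BET} M. Badger, M. Engelstein and T. Toro, \emph{Regularity of the singular set in a two-phase problem for harmonic measure with H\"older data}, Rev. Mat. Iberoam. \textbf{36} (2020); arXiv:1807.08002.

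\bibitem{Bers} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 473--496.

\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations}, J. Differential Equations \textbf{60} (1985), 420--433.

\bibitem{DFS} D. De Silva, F. Ferrari and S. Salsa, \emph{Two-phase problems with distributed sources: regularity of the free boundary}, Anal. PDE \textbf{7} (2014), 267--310.

\bibitem{E16} M. Engelstein, \emph{A two-phase free boundary problem for harmonic measure}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 859--905; arXiv:1409.4460.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{JK} D. Jerison and C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. \textbf{46} (1982), 80--147.

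\bibitem{KT99} C. Kenig and T. Toro, \emph{Free boundary regularity for harmonic measures and Poisson kernels}, Ann. of Math. (2) \textbf{150} (1999), 369--454.

\bibitem{KT06} C. Kenig and T. Toro, \emph{Free boundary regularity below the continuous threshold: 2-phase problems}, J. Reine Angew. Math. \textbf{596} (2006), 1--44.

\bibitem{KLS} S. Kim, K.-A. Lee and H. Shahgholian, \emph{Nodal sets for ``broken'' quasilinear PDEs}, Indiana Univ. Math. J. \textbf{68} (2019); arXiv:1705.10910.

\bibitem{KNS} D. Kinderlehrer, L. Nirenberg and J. Spruck, \emph{Regularity in elliptic free boundary problems I}, J. Analyse Math. \textbf{34} (1978), 86--119.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{L} M. Lanza de Cristoforis, \emph{The volume potential for elliptic differential operators in Schauder spaces}, arXiv:2408.17192.

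\bibitem{Lewy} H. Lewy, \emph{On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere}, Comm. Partial Differential Equations \textbf{2} (1977), 1233--1244.

\bibitem{Mi} C. Miranda, \emph{Sulle propriet\`a di regolarit\`a di certe trasformazioni integrali}, Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Natur. Sez. I (8) \textbf{7} (1965), 303--336.

\bibitem{Mo} C. B. Morrey, Jr., \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\end{thebibliography}

\end{document}
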